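# One tiling suffices: a short proof of the sparse bounds for pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Beltran–Cladek sparse bounds for the Hörmander classes $S^m_{\rho,\delta}$, in their full range. The analytic tools are Fourier inversion, integration by parts, and the inequalities of Hölder and Hausdorff–Young. No boundedness theorem or symbolic calculus for pseudodifferential operators is used, and no result on sparse families. The proof also shows that the sparse family can be a single tiling by congruent cubes, the same for all admissible exponents.

## 1. Introduction

Write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\langle f,g\rangle=\int fg$; conjugating $g$ would change nothing. A smooth function $a$ on $\mathbb R^n\times\mathbb R^n$ belongs to $S^m_{\rho,\delta}$ if
$$|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le C_{\alpha\beta}(1+|\xi|)^{m+\delta|\alpha|-\rho|\beta|}\qquad\text{for all }\alpha,\beta .$$
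For Schwartz functions $f$, set
$$T_af(x)=\int e^{ix\cdot\xi}a(x,\xi)\widehat f(\xi)\,d\xi .$$
For the symbols considered below, $T_a$ extends boundedly to $L^2$. Our proof recovers this fact.

For a family $\mathcal S$ of cubes, put
$$\Lambda_{\mathcal S,p,q}(f,g)=\sum_{Q\in\mathcal S}|Q|\,\langle f\rangle_{p,Q}\langle g\rangle_{q,Q},\qquad \langle f\rangle_{p,Q}=|Q|^{-1/p}\|f\|_{L^p(Q)} .$$
Given $0<\eta<1$, the family is *$\eta$-sparse* if there are pairwise disjoint sets $E_Q\subset Q$ with $|E_Q|>\eta|Q|$.

Let $U=[0,1)^n$. As in [1, §2], dyadic cubes are taken from the shifted grids: they are the cubes $2^l(z+v+U)$ with $l\in\mathbb Z$, $z\in\mathbb Z^n$ and $v\in\{0,\frac13,\frac23\}^n$. Shifts are necessary, since no unshifted dyadic cube meets two open orthants.

**Theorem A** (Beltran–Cladek [1, Theorem 1.2]). *Let $a\in S^m_{\rho,\delta}$ with $m<0$ and $0<\delta\le\rho<1$. For bounded, compactly supported $f,g$ there are sparse families $\mathcal S,\widetilde{\mathcal S}$ of dyadic cubes such that*
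$$|\langle T_af,g\rangle|\le C\Lambda_{\mathcal S,r,s'}(f,g)\qquad\text{and}\qquad|\langle T_af,g\rangle|\le C\Lambda_{\widetilde{\mathcal S},s',r}(f,g)$$
*whenever*

- (i) $1\le r\le s\le2$ *and* $m<-n(1-\rho)(1/r-1/2)$, *or*
- (ii) $1\le r\le2\le s\le r'$ *and* $m<-n(1-\rho)(1/r-1/s)$.

*The constant $C$ and the sparseness parameter do not depend on $f,g$.*

### Previous work

The range in Theorem A is sharp up to the endpoint [1]. The original proof first establishes $L^r\to L^s$ bounds for pieces of $T_a$ localised in both space and frequency. This uses the Calderón–Vaillancourt theorem [4], kernel estimates, the invariance of the symbol classes under adjoints, Bernstein's inequality and three interpolations. The resulting forms are then merged by a universal sparse form [7] or a selection argument.

Mukeshimana and Rule [10] develop the $L^r\to L^s$ technique further and give an alternative proof that avoids geometrically decaying sparse bounds. (I was not able to consult their full text.)

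There are also endpoint results, proved by heavier methods. Yamamoto [12] obtains Besov-type sparse bounds using Lerner's maximal operator and a stopping-time construction. Beltran, Roos and Seeger [3] prove endpoint bounds for multipliers by induction on scales and atomic decompositions. They remark that their methods give the endpoint of Theorem A when $-n(1-\rho)/2<m<0$. Cao, Du and Yabuta [5] treat bilinear symbols, including the critical order.

### What is new

We replace the $L^r\to L^s$ theory by one direct estimate on the unit cube. We replace the construction of a sparse family by the pigeonhole principle. This also gives a stronger conclusion.

Call a family $\{2^l(z+v+U):z\in\mathbb Z^n\}$, with $l$ and $v$ fixed, a *dyadic tiling*. Its cubes are disjoint, so it is $\eta$-sparse for every $\eta<1$.

**Theorem B.** *Let $a\in S^m_{\rho,\delta}$ with $m<0$ and $0\le\delta\le\rho\le1$. For bounded, compactly supported $f,g$ there is one dyadic tiling $\mathcal P$ such that*
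$$|\langle T_af,g\rangle|\le C\,\Lambda_{\mathcal P,p,q}(f,g)$$
*for all $p,q\in[1,2]$ satisfying*
$$m<-n(1-\rho)\theta,\qquad\text{where }\ \theta=\frac1p+\frac1q-1 . \tag{1}$$
*The constant $C$ depends only on $n,m,\rho,p,q$ and the $C_{\alpha\beta}$ with $|\alpha|\le n+1$ and $|\beta|\le3n+1$.*

**Theorem B implies Theorem A,** with $\mathcal S=\widetilde{\mathcal S}=\mathcal P$. In case (ii), take $(p,q)=(r,s')$ and $(s',r)$; both have $\theta=1/r-1/s$. In case (i), take $(p,q)=(r,2)$ and $(2,r)$; both have $\theta=1/r-1/2$. Then use $\langle\cdot\rangle_{2,Q}\le\langle\cdot\rangle_{s',Q}$, which holds because $s'\ge2$.

Sections 2 and 3 contain the whole proof of Theorem B. Throughout, $N=3n+1$, and the constants in $\lesssim$ depend only on the quantities listed in Theorem B.

## 2. An estimate on the unit cube

We use the Hausdorff–Young inequality, $\|\widehat F\|_{p'}\lesssim\|F\|_p$ for $1\le p\le2$. We also use the bound given by $M$ integrations by parts,
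$$|\widehat H(w)|\le C_{n,M}\,(1+|w|)^{-M}\max_{|\gamma|\le M}\|\partial^\gamma H\|_1,\qquad H\in C_c^\infty(\mathbb R^n). \tag{2}$$

**Lemma.** *Let $b(x,\xi)$ be smooth, vanish for $|\xi|>R$, and satisfy $|\partial_x^\alpha\partial_\xi^\beta b|\le A$ for $|\alpha|\le n+1$ and $|\beta|\le N$. Let $F,G$ be bounded and vanish outside $U$. Then, for $k\in\mathbb Z^n$ and $p,q\in[1,2]$,*
$$\Big|\iint e^{i(x-k)\cdot\xi}\,b(x,\xi)\widehat F(\xi)G(x)\,d\xi\,dx\Big|\lesssim A\,R^{n\theta}(1+|k|)^{-N}\|F\|_p\|G\|_q .$$

*Proof.* Fix $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $U$, and let
$$c(u,\xi)=\int e^{-ix\cdot u}\chi(x)b(x,\xi)\,dx .$$
By (2) in the variable $x$,
$$|\partial_\xi^\beta c(u,\xi)|\lesssim A\,(1+|u|)^{-n-1}\,\mathbf 1_{\{|\xi|\le R\}},\qquad|\beta|\le N. \tag{3}$$
For $x\in U$, Fourier inversion gives $b(x,\xi)=(2\pi)^{-n}\int e^{ix\cdot u}c(u,\xi)\,du$. By Fubini's theorem, the integral in the lemma therefore equals
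$$(2\pi)^{-n}\int\widehat{H_u}(k)\,du,\qquad\text{where }\ H_u(\xi)=c(u,\xi)\,\widehat F(\xi)\,\widehat G(-\xi-u).$$
Note that $H_u\in C_c^\infty(\mathbb R^n)$.

The derivative $\partial^\gamma\widehat F$ is the Fourier transform of $(-iy)^\gamma F(y)$, and $|y^\gamma|\le1$ on $U$. Hence Hausdorff–Young gives $\|\partial^\gamma\widehat F\|_{p'}\lesssim\|F\|_p$, and likewise $\|\partial^\gamma\widehat G\|_{q'}\lesssim\|G\|_q$. Since $\theta\ge0$ and $\theta+1/p'+1/q'=1$, the Leibniz rule, (3) and Hölder's inequality give
$$\|\partial^\beta H_u\|_1\lesssim A\,(1+|u|)^{-n-1}R^{n\theta}\|F\|_p\|G\|_q,\qquad|\beta|\le N .$$
Apply (2) to $H_u$ with $M=N$, and integrate in $u$. ∎

## 3. Proof of Theorem B

Let $p,q\in[1,2]$ satisfy (1), so that $\varepsilon:=-m-n(1-\rho)\theta>0$. None of the decompositions or choices below depends on $p,q$.

### Step 1. Rescale

Fix a smooth $\psi$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Write $a=\sum_{j\ge0}a_j$, where
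$$a_0=\psi(\xi)\,a,\qquad a_j=\big(\psi(2^{-j}\xi)-\psi(2^{1-j}\xi)\big)\,a\quad(j\ge1).$$
Fix $j$ and put $h=2^{-j\rho}$. On the support of $a_j$ we have $|\xi|\le2^{j+1}$ and $1+|\xi|\approx2^j$. Since $\delta\le\rho\le1$,
$$|\partial_x^\alpha\partial_\xi^\beta a_j|\lesssim2^{jm}h^{|\beta|-|\alpha|},\qquad|\alpha|\le n+1,\ |\beta|\le N. \tag{4}$$

Partition $\mathbb R^n$ into the cubes $Q=h(z+U)$, $z\in\mathbb Z^n$. For such a cube and $k\in\mathbb Z^n$, let
$$I_{j,k}(Q)=\big\langle T_{a_j}(f\mathbf 1_{Q+hk}),\,g\mathbf 1_Q\big\rangle .$$
A change of variables shows that $I_{j,k}(Q)$ is $|Q|$ times the integral in the Lemma, with
$$b(x,\xi)=a_j\big(h(z+x),\xi/h\big),\quad F(y)=f\big(h(z+k+y)\big)\mathbf 1_U(y),\quad G(x)=g\big(h(z+x)\big)\mathbf 1_U(x).$$
By (4), the Lemma applies with $A\approx2^{jm}$ and $R=2^{1+j(1-\rho)}$. Thus
$$|I_{j,k}(Q)|\lesssim2^{-j\varepsilon}(1+|k|)^{-N}\,|Q|\,\langle f\rangle_{p,Q+hk}\langle g\rangle_{q,Q}. \tag{5}$$

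### Step 2. Put each pair of cubes in one tile

Fix $j$ and $k$. Let $L$ be the power of two with $3h(1+|k|)\le L<6h(1+|k|)$, and consider the dyadic tilings
$$\mathcal P_{j,k,v}=\{L(z+v+U):z\in\mathbb Z^n\},\qquad v\in\{0,\tfrac13\}^n .$$
Each coordinate projection of $Q\cup(Q+hk)$ lies in a half-open interval of length $L/3$. Such an interval cannot meet both $L\mathbb Z$ and $L(\mathbb Z+\frac13)$. So, for some $v$, both $Q$ and $Q+hk$ lie in a single tile $P\in\mathcal P_{j,k,v}$. Assign each $Q$ to one such $v$, and set
$$B_{j,k,v}=\sum_{Q\text{ assigned to }v}I_{j,k}(Q).$$

Since $|P|/|Q|\lesssim(1+|k|)^n$ and $p,q\ge1$,
$$\langle f\rangle_{p,Q+hk}\langle g\rangle_{q,Q}\lesssim(1+|k|)^{2n}\langle f\rangle_{p,P}\langle g\rangle_{q,P}.$$
Also $\sum_{Q\subset P}|Q|\le|P|$. Summing (5) and recalling that $N=3n+1$, we get
$$|B_{j,k,v}|\lesssim2^{-j\varepsilon}(1+|k|)^{-n-1}\,\Lambda_{\mathcal P_{j,k,v},p,q}(f,g). \tag{6}$$

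### Step 3. Pigeonhole

We first check that the pieces add up to $\langle T_af,g\rangle$. For each $j$ we have $\langle T_{a_j}f,g\rangle=\sum_{k,v}B_{j,k,v}$, with finitely many nonzero terms. The pair $p=q=2$ satisfies (1), and Cauchy–Schwarz gives $\Lambda_{\mathcal P,2,2}(f,g)\le\|f\|_2\|g\|_2$ for every tiling $\mathcal P$. Hence (6) gives
$$\sum_{k,v}|B_{j,k,v}|\lesssim2^{jm}\|f\|_2\|g\|_2 .$$
The defining integral makes $T_{a_j}$ continuous from $L^2$ to $L^\infty$, so by density $\|T_{a_j}\|_{L^2\to L^2}\lesssim2^{jm}$. Thus $\sum_jT_{a_j}$ converges in operator norm. By dominated convergence it agrees with $T_a$ on Schwartz functions, so it is the $L^2$ extension of $T_a$. Therefore
$$\langle T_af,g\rangle=\sum_{j,k,v}B_{j,k,v},$$
and the series converges absolutely.

Now let $w_{j,k,v}=c_n(1+j)^{-2}(1+|k|)^{-n-1}$, with $c_n>0$ chosen so that these weights sum to $1$. Some index $(j,k,v)$ satisfies
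$$|B_{j,k,v}|\ge w_{j,k,v}\,|\langle T_af,g\rangle|,$$
since otherwise summing would contradict the triangle inequality. Fix such an index and put $\mathcal P=\mathcal P_{j,k,v}$. By (6), for every $p,q\in[1,2]$ satisfying (1),
$$|\langle T_af,g\rangle|\lesssim(1+j)^2\,2^{-j\varepsilon}\,\Lambda_{\mathcal P,p,q}(f,g)\lesssim\Lambda_{\mathcal P,p,q}(f,g).$$
This proves Theorem B, and with it Theorem A. ∎

## 4. Comparison and credit

| Task | Proof in [1] | This proof |
|---|---|---|
| $L^2$ bound | Calderón–Vaillancourt theorem, quoted | The case $p=q=2$ of the argument |
| Other exponents | $L^\infty$, $L^1$ and $L^1\to L^\infty$ bounds, Bernstein's inequality, three interpolations | Hölder and Hausdorff–Young in the Lemma |
| The $(s',r)$ bound | Invariance of $S^m_{\rho,\delta}$ under adjoints | Condition (1) is symmetric in $p,q$ |
| Spatial localisation | A second smooth decomposition, an auxiliary threshold, and separate tail estimates | The factor $(1+\lvert k\rvert)^{-N}$ in the same Lemma |
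| The sparse family | A universal sparse form, or selection and Carleson packing | Pigeonhole principle |

The frequency decomposition, the scale $2^{-j\rho}$ and the standard one-third shift are as in [1]. So is the idea of summing single-scale forms with decaying coefficients, which [1] credits to Lacey–Spencer [9] and Lacey–Mena–Reguera [8]. It is known that an operator acting at a single spatial scale needs only disjoint cubes; see [2, Chapter 3].

Taking the Fourier transform in $x$ of a localised symbol is a classical device for $L^2$ estimates [11, Chapter VI, §2]. Localisation to unit cubes is standard for symbols of type $S_{0,0}$; see, for example, [6].

The contribution here is the observation that, once both $f$ and $g$ are localised, this device gives all exponents and all distances in one estimate. A weighted pigeonhole argument then produces a single tiling. Like Theorem A, our result requires strict inequality in the condition on $m$, and we make no endpoint claim.
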